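# Long-Range Forces from Destabilized CP-Violating Axions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An axion-like particle (ALP) with a cosine potential and a CP-violating coupling $1/\mu$ to nucleons has no potential minima above a critical density $\rho_c$. The force sourced by a supercritical body has been assumed to have range $1/m_a$. We show that it is instead an unsuppressed inverse-square force. For a source of any shape, we bound the deviation of every static solution from the massless field. For a large spherical source of mass $M$, we prove that the force extends to $r_*=(M/16\mu m_af_a)^{1/2}$, which can exceed the Compton wavelength by many orders of magnitude. The same holds below $\rho_c$ if the field is in its ground state. MICROSCOPE therefore constrains ALPs far heavier than previously thought. It requires $\mu>8\times10^{23}$ GeV when the Earth destabilizes the ALP, five orders of magnitude beyond the earlier bounds on the destabilized regime. At small $f_a$ this also improves on laboratory fifth-force limits.

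## 1 Introduction

CP violation can give an ALP a scalar coupling to nucleons, $g_s^N=m_N/\mu$, and hence a monopole-monopole force [1]. Tests of the weak equivalence principle (WEP) and of the inverse-square law constrain this coupling [2]. The strongest limit, $g_s^N\lesssim10^{-24}$, comes from the MICROSCOPE satellite [3, 4]. It is normally applied only to $m_a\lesssim10^{-13}$ eV, because a heavier Yukawa field does not reach the orbit.

Ramadan, Sakstein and Croon [5] observed that matter tilts the ALP potential and removes its minima above $\rho_c=\mu f_am_a^2$. In this destabilized regime they obtained $\mu\gtrsim3.7\times10^{18}$ GeV from neutron stars and $\mu\gtrsim5\times10^{18}$ GeV from cosmology. They took the exterior field to be of Yukawa form, and so applied solar system bounds only to $m_a\lesssim3\times10^{-18}$ eV.

Several related nonlinear effects are known. Polynomial self-interactions can screen or enhance the charge of a source [6, 7]. Dense objects can seed a bubble of another vacuum, whose fate depends on its wall tension [8–10]. A potential $V\propto|a|$ screens a point charge completely at a finite radius [11]. Closest to this work, Banerjee, Mukherjee and Stelzl [12] recently studied a coupling with the same period as the potential. There the field saturates at $a\sim f_a$ and the WEP bounds become weaker. We study the linear coupling of [5] and find the opposite behavior.

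The reason is that Yukawa suppression needs the vacuum to supply a screening charge density $V'(a)$. For a cosine this density is bounded, and it changes sign in every period. A body that drives the field through many periods is therefore hardly screened. Our results, all analytic, are:

**Astrophysical objects:**

- For a source of any shape, every static solution has a nearly Coulomb gradient well inside $r_c=(3M/4\pi\rho_c)^{1/3}$.
- A spherical source with a large supercritical core is surrounded by concentric domain walls. They carry the force out to $r_*=(M/16\mu m_af_a)^{1/2}$, and we find the force law up to this edge.
- In the ground state the force is controlled by the column density $M/4\pi r^2$, and the body need not be supercritical.

**Equivalence principle tests:**

- MICROSCOPE requires $\mu>8\times10^{23}$ GeV whenever $\rho_c\le0.05$ g/cm³, with no separate condition on $m_a$.
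- The bound extends to $\rho_c\le10$ g/cm³ for a spherical Earth with $m_a\ge10^{-11}$ eV, and to $\mu m_af_a\le2\times10^4$ GeV³ in the ground state.

Section 2 sets up the model. Section 3 derives the field of an astrophysical object, and section 4 gives the experimental bounds. Section 5 discusses their scope. Two proofs are placed in appendices.

## 2 CP-Violating Axions

The model of [5] is

$$
\mathcal L=-\tfrac12(\partial a)^2-V(a)-\frac a\mu\sum_{N=n,p}m_N\bar NN,\qquad V=m_a^2f_a^2\left[1-\cos\frac a{f_a}\right]. \tag{2.1}
$$

We consider a fixed, isolated, non-relativistic source. Its nucleon density $\rho\ge0$ is bounded, has total mass $M$, and vanishes outside a radius $R$. A static field obeys $\nabla^2a=V'(a)+\rho/\mu$ and gives nucleons an acceleration $-\nabla a/\mu$.

Define $\mathbf x=m_a\mathbf r$, $X=m_aR$, $u=-a/f_a$, $s=\rho/\rho_c$ and $W(u)=1-\cos u$. The field equation becomes

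$$
-\nabla^2u+\sin u=s. \tag{2.2}
$$

By a *static solution* we mean a solution of (2.2) that vanishes at infinity. Standard elliptic estimates [13] show that it is $C^1$ and that $u$ and $\nabla u$ decay exponentially. This justifies the integrations by parts below.

We compare $u$ with the Coulomb field $U$ of a massless scalar, $-\nabla^2U=s$. The difference $w=U-u$ satisfies

$$
-\nabla^2w=\sin u,\qquad\text{so}\qquad|\nabla^2w|\le1. \tag{2.3}
$$

Writing $\|\cdot\|$ for the $L^2$ norm, the energy is

$$
H=\int\left[\tfrac12|\nabla u|^2+W-su\right]d^3x=\tfrac12\|\nabla w\|^2+\int W(u)\,d^3x-\tfrac12\|\nabla U\|^2. \tag{2.4}
$$

A *ground state* is a minimizer of $H$. One exists because $H$ is coercive and weakly lower semicontinuous, and it is a stable static solution.

The dimensionless charge and the two radii that control the problem are

$$
q=\frac1{4\pi}\int s\,d^3x=\frac{m_aM}{4\pi\mu f_a},\qquad x_c=m_ar_c=(3q)^{1/3},\qquad x_*=m_ar_*=\tfrac12\sqrt{\pi q}. \tag{2.5}
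$$

We will distinguish statements about all static solutions from statements about the ground state. The distinction is necessary. If $\max s<1$, the constants $0$ and $\arcsin(\max s)$ are a subsolution and a supersolution of (2.2). A locally stable, Yukawa-like solution then lies between them, even when it is not the ground state.

## 3 Astrophysical Objects

### 3.1 Objects of Arbitrary Shape

We first control $w$ pointwise in terms of $\|\nabla w\|$. Fix a point, a length $\ell$ and a unit vector $\mathbf e$, and measure $\mathbf y$ from that point. The values of $w$ and $\mathbf e\cdot\nabla w$ there are the integrals of $-\nabla^2w$ against $G=1/4\pi y$ and $D=\mathbf e\cdot\mathbf y/4\pi y^3$.

Let $G_\ell$ and $D_\ell$ be these kernels with $y$ replaced by $\max(y,\ell)$ in the denominator. Direct integration gives

$$
\int|G-G_\ell|=\frac{\ell^2}6,\qquad\int|D-D_\ell|=\frac{3\ell}8,\qquad\|\nabla G_\ell\|^2=\frac1{4\pi\ell},\qquad\|\nabla D_\ell\|^2=\frac1{4\pi\ell^3}.
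$$

Let $\mathbf A_\ell$ be the average of $\nabla w$ over the ball $y<\ell$. Since $-\nabla^2D_\ell$ is a surface charge $3\,\mathbf e\cdot\hat{\mathbf y}/4\pi\ell^3$ on its boundary, $\int\nabla D_\ell\cdot\nabla w=\mathbf e\cdot\mathbf A_\ell$. Equation (2.3) and the Cauchy–Schwarz inequality now give

$$
|w|\le\frac{\|\nabla w\|}{\sqrt{4\pi\ell}}+\frac{\ell^2}6,\qquad|\mathbf A_\ell|\le\frac{\|\nabla w\|}{\sqrt{4\pi\ell^3}},\qquad|\nabla w-\mathbf A_\ell|\le\frac{3\ell}8. \tag{3.1}
$$

Define $\lambda$ by $\|\nabla w\|^2=4\pi\lambda^5$. Taking $\ell=\lambda$ in the first estimate and $\ell=2\lambda$ in the others, we have everywhere

$$
|w|\le\tfrac76\lambda^2,\qquad|\nabla w|\le\tfrac98\lambda. \tag{3.2}
$$

To bound $\lambda$ we use the Derrick–Pohozaev identity [14]. Multiplying (2.2) by $\mathbf x\cdot\nabla u$ and integrating gives

$$
\tfrac12\|\nabla u\|^2+3\int W=-\int s\,\mathbf x\cdot\nabla u.
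$$

The same identity holds for $U$ without the $W$ term. We subtract the two and use $\int\nabla U\cdot\nabla w=\int sw$ to find

$$
\tfrac12\|\nabla w\|^2+3\int W=\int s\,(w+\mathbf x\cdot\nabla w). \tag{3.3}
$$

Since $W\ge0$, (3.2) and (3.3) imply $\lambda^5\le2q\left(\tfrac76\lambda^2+\tfrac98X\lambda\right)$. Hence either $\lambda<X$ or $\lambda^3\le\tfrac{55}{36}x_c^3$. Inserting this in (3.2) proves the first part of the following result. The second part is proved in Appendix A.

**Result 1.** *For a source of any shape, every static solution satisfies, at every point,*

$$
|\nabla u-\nabla U|\le1.3\,\max(x_c,X). \tag{3.4}
$$

*If $L=X+\sqrt q\ge4$, a ground state also satisfies*

$$
|\nabla u-\nabla U|\le5\ln L. \tag{3.5}
$$

The monopole Coulomb gradient is $q/x^2$. Relative to it, the error (3.4) is at most $3.9\,(r/r_c)^2$ when $R\le r_c$, and the error (3.5) is at most $4\,(r/r_*)^2\ln L$. Neither expression contains a factor $e^{-m_ar}$. Because the shape is arbitrary, the source may include an atmosphere, a spacecraft and its test masses.

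### 3.2 Spherical Objects

Spherical symmetry allows sharper bounds. Let $p=-u'$, and let $P(x)=x^{-2}\int_0^xs\,t^2dt$ be the Coulomb gradient. Then

$$
\left[x^2(p-P)\right]'=-x^2\sin u,\qquad\text{so}\qquad|p-P|\le x/3. \tag{3.6}
$$

This estimate ignores the cancellations in $\sin u$. To capture them we use

$$
\mathcal E=\tfrac12p^2-W(u),\qquad\mathcal E'=sp-\frac{2p^2}x. \tag{3.7}
$$

Define $y=\sqrt{2\mathcal E+4}$ and, where $\mathcal E\ge0$, $z=\sqrt{2\mathcal E}$. Since $0\le W\le2$, we have $z\le|p|\le y$ and $p^2\ge y^2-4$.

For an upper bound, note that wherever $y>2$, (3.7) gives

$$
(x^2y)'\le x^2s+\frac{8x}y\le(x^2P+2x^2)'.
$$

Thus $x^2(y-P-2)$ starts at zero and cannot increase while it is positive. It follows that $p\le P+2$ everywhere.

For a lower bound, suppose that there is a radius $x_0>0$ such that

$$
P(x)\ge4+\frac{x_0^3}{3x^2}\qquad\text{for }x_0\le x\le x_1. \tag{3.8}
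$$

At $x_0$, (3.6) gives $p\ge P-x_0/3\ge4$, so $z\ge\sqrt{p^2-4}>p-2\ge2$. As long as $z\ge2$, $p$ stays positive and $z\le p\le\sqrt{z^2+4}$. Equation (3.7) then gives

$$
(x^2z)'\ge x^2s-\frac{8x}z\ge(x^2P-2x^2)'.
$$

Integrating from $x_0$ yields $z>P-2-x_0^3/3x^2$. By (3.8) the right side is at least 2, so $z$ cannot fall to 2 before $x_1$. This proves the first part of the next result. The second part is proved in Appendix A.

**Result 2.** *For a spherical source obeying (3.8), every spherical static solution satisfies*

$$
P-2-\frac{x_0^3}{3x^2}\le p\le P+2\qquad\text{for }x_0\le x\le x_1. \tag{3.9}
$$

*For any spherical source, every ground state is spherical and satisfies, at all radii,*

$$
|p-P|\le4.4. \tag{3.10}
$$

Condition (3.8) needs only a supercritical core and a sufficient column density outside it. If $s\ge s_0>1$ in the core, the condition holds there with $x_0=12/(s_0-1)$. Outside the body,

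$$
P=\frac{M}{4\pi r^2\,\mu m_af_a}. \tag{3.11}
$$

The force is therefore unsuppressed wherever the column density $M/4\pi r^2$ greatly exceeds $\mu m_af_a=\rho_c/m_a$.

### 3.3 Range of the Force

Outside the body the field crosses a maximum of $W$ each time $u$ passes an odd multiple of $\pi$. These crossings form concentric domain walls, which overlap strongly when $P\gg1$. The radial equation is that of a rotating pendulum with weak friction, so we introduce the pendulum's action variable

$$
J(\mathcal E)=\frac1{2\pi}\int_0^{2\pi}\sqrt{2[\mathcal E+W(\theta)]}\,d\theta=\frac{4E(k)}{\pi k},\qquad J'(\mathcal E)=\frac{kK(k)}\pi. \tag{3.12}
$$

Here $k^2=2/(\mathcal E+2)$, and $K$ and $E$ are the complete elliptic integrals. The function $J$ is increasing and concave, with $J(0)=4/\pi$.

The combination $x^2J$ is an adiabatic invariant. The usual averaging argument fails near the outermost wall, where the pendulum approaches its separatrix. Appendix B gives an estimate that is uniform up to that wall.

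**Result 3.** *Consider a spherical static solution. Suppose that (3.8) holds with $x_1=X$, or that the solution is a ground state, in which case set $x_0=0$. Let $q$ be large and let*

$$
\epsilon=\frac{\ln q}{q^{1/3}}+\frac{X^2+x_0^3}q
$$

*be small. Then the outermost wall, $u=\pi$, lies at $r_{\rm out}=r_*[1+O(\epsilon)]$, where*

$$
r_*=\sqrt{\frac M{16\,\mu\,m_af_a}}. \tag{3.13}
$$

*For $R\le r\le r_{\rm out}$ one has $J(\mathcal E)=P\,[1+O(\epsilon)]$. Beyond the wall, $0<u\le4\arctan e^{-m_a(r-r_{\rm out})}$. The implied constants are absolute.*

The radius $r_*$ has a simple meaning. A wall has tension $8m_af_a^2$, and one more winding lowers the energy of the source by $2\pi f_aM/\mu$. The wall energy $32\pi r^2m_af_a^2$ equals this gain at $r=r_*$. This is the many-wall counterpart of the single-bubble energetics of [8, 9].

The mean gradient between adjacent walls tends to $1/J'(\mathcal E)$, by (B.1). As $\epsilon\to0$ at fixed $r/r_*<1$, the mean force relative to the massless one is therefore

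$$
\frac{\bar F}{F_{\rm Coulomb}}=\frac{\pi^2}{4E(k)K(k)},\qquad\frac{E(k)}k=\frac{r_*^2}{r^2}. \tag{3.14}
$$

Using $EK=\tfrac{\pi^2}4(1+k^4/32+\dots)$, the ratio is $1-\tfrac{\pi^4}{512}(r/r_*)^8+\dots$. The force follows the inverse-square law until close to $r_*$ and then switches off.

### 3.4 Neutron Stars

We apply these results in the Newtonian, uniform-density approximation used for the estimates of [5]. For $R\le r_c$, section 3.1 gives $|w|\le1.55\,x_c^2$, while $U(0)=x_c^3/2X$. The central field is therefore

$$
a(0)=-\frac{3M}{8\pi\mu R},
$$

with relative error at most $3.1R/r_c$. This confirms the scaling estimated in [5], with a coefficient smaller by $2\pi$.

The exterior differs greatly from the Yukawa profile assumed there, since $r_*/R=(\pi\rho\,m_aR/12\rho_c)^{1/2}$. For example, take $M=1.4M_\odot$, $\mu=10^{21}$ GeV, $f_a=10^9$ GeV and $m_a=10^{-9}$ eV. The Compton wavelength is 200 m, but $r_*\approx2000$ km.

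## 4 Equivalence Principle Tests

MICROSCOPE compared titanium and platinum alloys at an altitude of 710 km and found [3]

$$
\eta=\left[-1.5\pm2.3\,({\rm stat})\pm1.5\,({\rm syst})\right]\times10^{-15}.
$$

We use the conservative $2\sigma$ limit $|\eta|<7\times10^{-15}$. As in [2], whose limits are adopted in [5], we take the charge of a body to be its nucleon number. The test masses differ in nucleon number per atomic mass unit by $\Delta=7.9\times10^{-4}$ [15]. The signal is

$$
|\eta|=\alpha\,\Delta\,\mathcal R,\qquad\alpha=1.37\times10^{37}\,(g_s^N)^2, \tag{4.1}
$$

where $\alpha$ is the strength relative to gravity [2] and $\mathcal R$ is the ratio of the signal to its massless value. Whenever $\mathcal R\ge1/2$,

$$
\boxed{\,g_s^N<1.2\times10^{-24},\qquad\mu>8\times10^{23}\ {\rm GeV}.\,} \tag{4.2}
$$

A Yukawa field would give an exponentially small $\mathcal R$ for $m_a\gg3\times10^{-13}$ eV. We now establish $\mathcal R\ge1/2$ in three cases. We use the orbital radius $r=7081$ km, the mean enclosed density 4.02 g/cm³, and $M_\oplus/4\pi r^2=2.07\times10^5$ GeV³.

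### 4.1 Regions Where the Bound Applies

**Case A: any static solution, with $\rho_c\le0.05$ g/cm³.** Here $r_c\ge4.3\,r$. By (3.4), $|\nabla w|$ is at most 21% of the Earth's Coulomb gradient, with the satellite included in the source.

Since $\Delta$ is small, we must also check that $\nabla w$ is nearly the same at both test masses. Two balls of radius $\ell$ whose centers are a distance $d$ apart differ by a volume of at most $2\pi\ell^2d$. By (3.1), $\nabla w$ therefore varies over this distance by at most

$$
\frac{3\ell}4+\frac{3d}{2\ell}\sup|\nabla w|.
$$

We minimize over $\ell$ and take $d$ to correspond to 20 cm, which exceeds the size of the test masses. The variation is below $4\times10^{-5}$ of the Coulomb gradient, or about 5% of the signal.

The total error is thus below 27%. Whatever its phase along the orbit, it changes the demodulated amplitude by at most $4/\pi$ times this, so $\mathcal R>1/2$.

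**Case B: any spherical static solution, with $\rho_c\le10$ g/cm³ and $m_a\ge10^{-11}$ eV.** Here and in case C we treat the Earth as spherical and the test masses as co-located test particles.

The inner core has radius 1221 km and density above 12.7 g/cm³ [16]. Thus $s\ge1.27$ there, and (3.8) holds in the inner core with $x_0=45$, which corresponds to less than 890 km. Between the inner core and the orbit, gravity never falls below its value at the inner-core boundary [16]. The same is then true of $P$, so (3.8) holds out to the orbit. At the orbit $x\ge358$ and $P\ge47$, and (3.9) gives $\mathcal R>0.95$.

**Case C: the ground state, with $\mu m_af_a\le2\times10^4$ GeV³.** By (3.11), $P>10$ at the orbit. Equation (3.10) then gives $\mathcal R>1/2$.

### 4.2 Comparison with Existing Bounds

Each of the three conditions is a lower bound on $g_s^N$ at fixed $m_a$ and $f_a$. Combining them with (4.2), the allowed couplings are

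$$
g_s^N<\max\left(1.2\times10^{-24},\,g_0\right),\qquad g_0=\begin{cases}4.4\times10^{-9}\;m_a^2f_a/{\rm eV}^3&\text{(A)},\\[2pt]2.2\times10^{-11}\;m_a^2f_a/{\rm eV}^3&\text{(B)},\\[2pt]5\times10^{-23}\;m_af_a/{\rm eV}^2&\text{(C)}.\end{cases} \tag{4.3}
$$

Where (4.2) applies, it exceeds both destabilization bounds of [5] by a factor of more than $10^5$ in $\mu$. The region covered by the cosmological bound, $\rho_c\lesssim5\times10^{-19}$ g/cm³, lies inside case A.

For Compton wavelengths from meters to kilometers, the best Yukawa limits come from torsion balances. The Be–Ti balance of [17] has a $2\sigma$ sensitivity of about $6\times10^{-15}$ m/s², with $\Delta=2.4\times10^{-3}$. A half-space of rock with $\rho=3$ g/cm³ produces a Yukawa acceleration $2\pi G\rho\alpha/m_a$. Even if the balance sensed all of this, it could not reach below $g_s^N\approx8\times10^{-24}(m_a/10^{-10}\,{\rm eV})^{1/2}$. We use this generous estimate in the first four rows of the table. The last row uses the limit $\alpha<1$ at a range of 38.6 μm [18].

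| $m_a$ (eV) | $f_a$ | Yukawa limit on $g_s^N$ | Limit (4.3) | Case |
|---|---|---|---|---|
| $10^{-10}$ | 10 keV | no better than $8\times10^{-24}$ | $1.2\times10^{-24}$ | A |
| $10^{-9}$ | 100 eV | no better than $2.5\times10^{-23}$ | $1.2\times10^{-24}$ | A |
| $10^{-8}$ | 100 eV | no better than $8\times10^{-23}$ | $1.2\times10^{-24}$ | B |
| $10^{-8}$ | 1 MeV | no better than $8\times10^{-23}$ | $1.2\times10^{-24}$ | C |
| $5\times10^{-3}$ | 100 eV | $2.7\times10^{-19}$ | $2.5\times10^{-23}$ | C |

## 5 Discussion and Conclusions

We have shown that a body that destabilizes a CP-violating ALP sources an inverse-square force whose range is set by the body's mass. This replaces the Yukawa profile with the force law (3.14) and raises the bound on $\mu$ from about $4\times10^{18}$ GeV to $8\times10^{23}$ GeV when the Earth is destabilized. The conclusions have four limitations.

1. **The coupling must remain linear over many periods of $V$.** This is the model of [5], and any large destabilized body probes that regime. For the Earth the excursion is about $10^4$ GeV at the limit (4.2), and it scales as $1/\mu$. Relaxions [19] and $\mathbb Z_N$ scalars [7] have matter couplings that vary more slowly than their potentials. If the two share a period, the analysis of [12] applies instead. In particular, the QCD axion is unaffected.

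2. **The new terrestrial bounds require small $f_a$.** For $10\lesssim\rho_c/({\rm g\,cm^{-3}})\lesssim10^{14}$, only case C can improve on the neutron star bound of [5].

3. **Case C assumes the ground state.** A subcritical Earth also supports a metastable Yukawa solution, and we have not determined which state its history selects. Cases A and B need no such assumption.

4. **We treated the Earth as static and isolated.** The Sun's Coulomb gradient at the orbit is below $10^{-3}$ of the Earth's. If the Sun is included in the static source, with $R\simeq1$ AU, (3.4) still gives the error bound of case A for $\rho_c\le10^{-5}$ g/cm³.

A natural next step is to study binary pulsars. Their cores remain supercritical at much larger $\rho_c$, and $r_*$ can exceed the orbital separation. Turning this into a bound requires the time-dependent two-body problem, which we have not solved.

## A Ground-State Estimates

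**Proof of (3.5).** We use harmonic replacement, a standard method in free-boundary problems [20].

First take the trial field $\max(U-\sqrt q,0)$. It vanishes for $|\mathbf x|\ge L$, because $U\le q/(|\mathbf x|-X)$ outside the source. Its difference from $U$ is $\min(U,\sqrt q)$, whose squared gradient norm is $\int s\min(U,\sqrt q)\le4\pi q^{3/2}$. By (2.4) and $W\le2$, a ground state obeys

$$
\tfrac12\|\nabla w\|^2\le2\pi L^3+\tfrac{8\pi}3L^3.
$$

Equation (3.1) then gives $|\mathbf A_L|\le\sqrt{7/3}$ about any point.

Next, let $h$ be harmonic in a ball of radius $\ell$ and equal to $w$ outside it. Comparing the energies of $u$ and $U-h$ gives

$$
\|\nabla(w-h)\|^2=\|\nabla w\|^2-\|\nabla h\|^2\le\tfrac{16\pi}3\ell^3.
$$

By the mean value property, $\nabla h$ has the same average over this ball and over the concentric ball of radius $\ell/2$. That average is $\mathbf A_\ell$, because $h=w$ on the boundary. The middle estimate in (3.1) needs no bound on the Laplacian, so it applies to $w-h$ and gives

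$$
|\mathbf A_{\ell/2}-\mathbf A_\ell|\le\sqrt{32/3}.
$$

Start at $\ell=L$ and halve $\ell$ until $4\le\ell<8$. This takes at most $\log_2L-2$ steps. The last estimate in (3.1) then yields

$$
|\nabla w|\le\sqrt{7/3}+\sqrt{32/3}\,(\log_2L-2)+3\le5\ln L.
$$

**Proof of (3.10).** Let $u$ be a ground state for a spherical source and let $\tilde u$ be a rotated copy. Then

$$
H[\max(u,\tilde u)]+H[\min(u,\tilde u)]=2H[u],
$$

so both functions are ground states and solve (2.2). Their difference $v\ge0$ satisfies $\nabla^2v\le v$ and vanishes at the origin. The strong maximum principle [13] gives $v\equiv0$, so $u$ is spherical.

For $x\le\pi/2$, (3.10) follows from (3.6). For larger $x$, consider $I=[x-\pi/2,x]$. On $I$ replace $p$ by $P+c$, keeping $p$ unchanged elsewhere and $u(\infty)=0$. We can choose $|c|\le2$ so that $\int_Ip$ changes by a multiple of $2\pi$. The density $\tfrac12(p-P)^2+W$ in (2.4) is then unchanged outside $I$, and minimality gives

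$$
\int_I\tfrac12(p-P)^2t^2dt\le\int_I\left(\tfrac12c^2+2\right)t^2dt\le4\int_It^2dt.
$$

Hence $|p-P|\le\sqrt8$ at some point of $I$. Integrating (3.6) from that point to $x$ gives $|p-P|\le\sqrt8+\pi/2<4.4$.

## B The Outermost Wall

This appendix proves Result 3.

**Matching.** Outside the source $\mathcal E'=-2p^2/x$ and $\mathcal E\to0$. A nonzero solution therefore has $\mathcal E>0$, and $p$ never vanishes.

Set $x_m=\max(X,q^{1/3})$. For small $\epsilon$, if (3.8) holds up to $X$ then it holds up to $2x_m$. Under either hypothesis, Result 2 gives $x^2p=q[1+O(\epsilon)]$ on $[X,2x_m]$. Both $J$ and $p$ lie between $z$ and $y$, and $y-z\le2$. Hence $x^2J=q[1+O(\epsilon)]$ on that interval too.

It also follows that $p=\sqrt{2(\mathcal E+W)}>0$ throughout the exterior. Thus $u$ decreases monotonically to zero, and $d\mathcal E/du=2p/x$.

Define the wall positions $\xi_1>\xi_2>\dots$ by $u(\xi_j)=(2j-1)\pi$. The field drops by about $q/2x_m\gg2\pi$ across $[x_m,2x_m]$, so some wall $\xi_n$ lies in this interval. Write $\mathcal E_j=\mathcal E(\xi_j)$, $J_j=J(\mathcal E_j)$ and $\tau_j=2\pi J'(\mathcal E_j)$. The $\tau_j$ decrease with $j$.

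**The last wall.** We have $\mathcal E_1=\int_0^\pi(2p/x)\,du$. For $\pi/2\le u\le\pi$ we have $p\ge\sqrt2$, and hence $x\le\xi_1+2$. Therefore

$$
\frac4{\xi_1+2}\le\mathcal E_1\le\frac{2\pi J_1}{\xi_1}.
$$

Since $J\le\sqrt{2\mathcal E+4}$, the upper bound gives $\mathcal E_1=O(1/\xi_1)=O(q^{-1/3})$.

In the exterior $(x^4\mathcal E)'=-4x^3W\le0$, so $\xi_1^4\mathcal E_1=O(q^2)$. With the lower bound this gives $\xi_1=O(q^{2/3})$ and $1/\mathcal E_1=O(q^{2/3})$. By (3.12), $J'$ diverges only logarithmically as $\mathcal E\to0$. Thus

$$
\tau_1=O(\ln q),\qquad J_1=\frac4\pi+O(\epsilon),\qquad\frac{\tau_1}{\xi_n}=O(\epsilon).
$$

We take $\epsilon$ small enough that $\tau_1/\xi_n\le1/4$.

**One period.** Between adjacent walls $\mathcal E_j\le\mathcal E\le\mathcal E_{j+1}$. Integrating $|dx|=du/p$ and $d\mathcal E=(2p/x)\,du$ over one period gives

$$
\tau_{j+1}\le\xi_j-\xi_{j+1}\le\tau_j,\qquad\frac{4\pi J_j}{\xi_j}\le\mathcal E_{j+1}-\mathcal E_j\le\frac{4\pi J_{j+1}}{\xi_{j+1}}. \tag{B.1}
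$$

Let $b_j^-=\tau_{j+1}/\xi_j$ and $b_j^+=\tau_j/\xi_{j+1}$, so that $b_j^-\le b_j^+\le1/4$ for $j<n$. Using (B.1) and the concavity of $J$,

$$
b_j^-\le\ln\frac{\xi_j}{\xi_{j+1}}\le b_j^+,\qquad\ln(1+2b_j^-)\le\ln\frac{J_{j+1}}{J_j}\le-\ln(1-2b_j^+).
$$

It follows that

$$
\left|\ln\frac{\xi_{j+1}^2J_{j+1}}{\xi_j^2J_j}\right|\le2(b_j^+-b_j^-)+4(b_j^+)^2. \tag{B.2}
$$

**Summation.** The errors telescope. Put $\delta_j=1/\xi_{j+1}-1/\xi_j$. Then

$$
b_j^+-b_j^-\le\frac{\tau_j-\tau_{j+1}}{\xi_n}+\tau_1\delta_j,\qquad(b_j^+)^2\le\tfrac14(b_j^+-b_j^-)+\tau_1\delta_j,
$$

where the second inequality uses $\tau_{j+1}\le\xi_j-\xi_{j+1}$. The sum of (B.2) over $j<n$ is therefore at most $10\,\tau_1/\xi_n=O(\epsilon)$.

We conclude that $\xi_j^2J_j=q[1+O(\epsilon)]$ for every $j\le n$. The same holds between the walls, because $x$ and $J$ are monotonic and change by a relative amount $O(\epsilon)$ per period. Setting $j=1$ gives $\xi_1^2=\tfrac\pi4q[1+O(\epsilon)]$, which is (3.13).

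Finally, for $x>\xi_1$ we have $-u'\ge2\sin(u/2)$. This integrates to $\tan(u/4)\le e^{-(x-\xi_1)}$ and completes the proof.

## References

[1] J. E. Moody and F. Wilczek, Phys. Rev. D **30** (1984) 130.

[2] C. A. J. O'Hare and E. Vitagliano, *Cornering the axion with CP-violating interactions*, Phys. Rev. D **102** (2020) 115026 [arXiv:2010.03889].

[3] P. Touboul et al., *MICROSCOPE Mission: Final Results of the Test of the Equivalence Principle*, Phys. Rev. Lett. **129** (2022) 121102.

[4] P. Fayet, *The Yukawa potential of a non-homogeneous sphere, with new limits on an ultralight boson*, arXiv:2507.02723.

[5] O. F. Ramadan, J. Sakstein and D. Croon, *Cosmology and Astrophysics of CP-Violating Axions*, arXiv:2408.02294.

[6] S. S. Gubser and J. Khoury, *Scalar self-interactions loosen constraints from fifth force searches*, arXiv:hep-ph/0405231.

[7] N. Blinov, S. A. R. Ellis and A. Hook, *Consequences of Fine-Tuning for Fifth Force Searches*, arXiv:1807.11508.

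[8] A. Hook and J. Huang, *Searches for other vacua I: bubbles in our universe*, arXiv:1904.00020.

[9] R. Balkin, J. Serra, K. Springmann, S. Stelzl and A. Weiler, *Density Induced Vacuum Instability*, arXiv:2105.13354.

[10] R. Balkin, J. Serra, K. Springmann, S. Stelzl and A. Weiler, *Runaway Relaxion from Finite Density*, arXiv:2106.11320.

[11] H. Arodź, J. Karkowski and Z. Świerczyński, *Total screening and finite range forces from ultra-massive scalar fields*, arXiv:1304.3228.

[12] A. Banerjee, S. Mukherjee and S. Stelzl, *Running out of Field Range: Nonlinear Sourcing of Light Scalars*, arXiv:2611.14473.

[13] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer (2001).

[14] G. H. Derrick, J. Math. Phys. **5** (1964) 1252; S. I. Pohozaev, Sov. Math. Dokl. **6** (1965) 1408.

[15] P. Fayet, *MICROSCOPE limits for new long-range forces and implications for unified theories*, arXiv:1712.00856.

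[16] A. M. Dziewonski and D. L. Anderson, *Preliminary reference Earth model*, Phys. Earth Planet. Inter. **25** (1981) 297.

[17] S. Schlamminger et al., Phys. Rev. Lett. **100** (2008) 041101.

[18] J. G. Lee et al., Phys. Rev. Lett. **124** (2020) 101101.

[19] P. W. Graham, D. E. Kaplan and S. Rajendran, Phys. Rev. Lett. **115** (2015) 221801.

[20] H. W. Alt and L. A. Caffarelli, J. Reine Angew. Math. **325** (1981) 105; G. David and T. Toro, Calc. Var. Partial Differ. Equ. **54** (2015) 455.
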